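# A short proof of universality of cutoff for riffle shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellke, Shi and Wang proved that riffle shuffles with general pile sizes have total variation cutoff at an explicit time depending only on the limiting distribution of the cuts. We give a short, self-contained proof of their theorem in full generality. A pointwise comparison of densities replaces the fixed pile sizes, on small pieces of the deck, by a Poisson process. The Poisson problem reduces to two deterministic inequalities between power sums.

## 1. Introduction

Fix $k\ge2$. A *cut* of a deck of $N$ cards is a vector $(n_1,\dots,n_k)$ of nonnegative integers with sum $N$. A riffle shuffle with this cut splits the deck into consecutive piles of these sizes and interleaves them uniformly at random. We write $U$ for the uniform law on the symmetric group $\mathfrak S_N$, and $\|\cdot\|$ for total variation distance.

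For a probability vector $p=(p_1,\dots,p_k)$ put
$$\psi_p(q)=-\log\sum_a p_a^q,\qquad h(p)=-\log\max_a p_a .$$
Let $\mu$ be a probability measure on the simplex of such vectors, not concentrated on its vertices. The function $\psi(q)=\int\psi_p(q)\,d\mu(p)$ is continuous and strictly increasing. Define $\theta$ by $\psi(\theta)=2\psi(2)$. Since $\sum p_a^4\le(\sum p_a^2)^2\le\sum p_a^3$, we have $3\le\theta\le4$. Set
$$C=\frac{3+\theta}{4\psi(2)}=\frac{3+\theta}{2\psi(\theta)},\qquad \widetilde C=\Big(\int h\,d\mu\Big)^{-1},\qquad \overline C=\max(C,\widetilde C).$$

**Theorem 1** (Sellke–Shi–Wang [8, Theorem 1.1]). *Let $K=K(N)$ satisfy $K/\log N\to c\in(0,\infty)$. Let $n^{(1)},\dots,n^{(K)}$ be random cuts, with any joint law, such that*
$$\frac1K\sum_{t=1}^K\delta_{(n^{(t)}/N,\;t/K)}\longrightarrow\mu\times\mathrm{Leb}[0,1]\quad\text{weakly, in probability.}$$
*Given the cuts, perform the $K$ shuffles independently. The total variation distance from the law of the deck to $U$ tends to $0$ if $c>\overline C$, and to $1$ if $c<\overline C$.*

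### Previous work

Bayer and Diaconis [2] proved cutoff for symmetric binomial cuts. For asymmetric binomial cuts, Lalley [5] identified the two constants and the "cold spot" obstruction, and proved the lower bound $C\log N$ near the symmetric case. Sellke [7] proved cutoff for all multinomial cuts. The only proof of Theorem 1 that I know of is the one in [8].

Most of the difficulty in [8] is in the upper bound, because fixed pile sizes make the cards dependent. That proof uses a discretization of the simplex, digit profiles, conditional anti-concentration of hypergeometric variables, a local sparsity condition, and an exploration process whose conditional laws are estimated by counting matrices.

### What is new

The contribution of this paper is a proof that needs none of these devices. It rests on three observations.

1. **Fixed pile sizes can be removed rather than analyzed.** The histories of any $o(N)$ cards have density at most $N^{o(1)}$ with respect to independent histories. The relevant exponential moment can be split over such sets of cards (Lemma 4 and Section 3.3).
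2. **The main estimate has a short deterministic core.** It follows from two power-sum inequalities that hold on every interval (Lemma 6). They handle the bulk, the boundaries and all conditional estimates together.
3. **The product formula for subgroups gives the required $\chi^2$ bound**, without local sparsity (Lemma 5).

In the lower bound, one exponential tilt replaces the digit counting. The only outside tools are Stirling's formula and the standard inequalities of Chebyshev, Chernoff and Hoeffding.

Several ideas come from earlier work and are reproved here:

- The sorting representation is classical [1, 5], as are comparisons of sampling with and without replacement [3, 4].
- Bounding total variation by the overlap of two independent copies goes back to Miller and Peres [6], and for riffle shuffles to Sellke [7].
- From [7] we also take the coding of words by intervals, the geometric domination of the overlap, and the idea of working from both ends.
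- The ascent test on cold spots is Lalley's [5].
- Discarding some initial shuffles, and taking a union of tests over all cut sequences, are from [8].

### Reduction to deterministic cuts

For deterministic cuts put $p^{(t)}=n^{(t)}/N$ and
$$\Delta=\max_f\ \max_{0\le s\le t\le K}\Big|\sum_{s<j\le t}f(p^{(j)})-(t-s)\int f\,d\mu\Big|,$$
where $f$ ranges over the three continuous functions $\psi_p(2)$, $\psi_p(\theta)$ and $h(p)$. We prove the following quantitative statement.

**Theorem 2.** *Suppose the cuts are deterministic, $K/\log N\to c\in(0,\infty)$ and $\Delta=o(\log N)$. Let $P$ be the law of the deck.*

*(a) If $c=(1+\varepsilon)\overline C$ with $\varepsilon>0$, then $\|P-U\|\le N^{-\varepsilon+o(1)}$.*

*(b) If $c<\overline C$, then for large $N$ there is $A\subset\mathfrak S_N$ with $U(A)\le e^{-\log^3N}$ and $P(A)\ge1-N^{-1/5}$.*

*Proof of Theorem 1 from Theorem 2.* Test the weak convergence against $f(p)\mathbf 1\{u\le u_0\}$, where $u$ is the time coordinate and $u_0$ runs over a fine grid. Since $f$ is bounded, this gives $\Delta/\log N\to0$ in probability. So there is $\delta_N\to0$ such that the set $\mathcal N$ of cut sequences with $\Delta\le\delta_N\log N$ has probability tending to $1$.

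Theorem 2 holds uniformly on $\mathcal N$, since we may apply it to a worst member of $\mathcal N$ for each $N$. If $c>\overline C$, average (a) over the cuts.

If $c<\overline C$, take the union of the sets $A$ from (b) over all members of $\mathcal N$. The shuffled deck lies in this union with probability tending to $1$. Its uniform measure tends to $0$, because $|\mathcal N|\le(N+1)^{kK}=e^{O(\log^2N)}$. ∎

From now on we assume the hypotheses of Theorem 2 and take $N$ large. We write $F\lesssim F'$ if $F\le N^{o(1)}F'$, uniformly in all auxiliary variables, and $F\approx F'$ if this holds in both directions. Throughout,
$$b=\log^2N .$$

## 2. Words and ties

Let $G\subset[N-1]$. Joining $i$ to $i+1$ for every $i\in G$ divides $[N]$ into intervals, which we call the *classes* of $G$. Let $U_G$ be the uniform law on permutations that are increasing on every class.

Form an $N\times K$ matrix whose $(i,t)$ entry is the pile, in shuffle $t$, of the card that ends in position $i$. Its rows are words in $[k]^K$. Let $s_1\le\dots\le s_N$ be the rows in lexicographic order, and define the *tie set*
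$$G=\{i:s_i=s_{i+1}\}.$$
We describe the deck by the permutation $\sigma$, where $\sigma(i)$ is the final position of the card that started in position $i$.

**Lemma 3.** *The columns are independent, and column $t$ is a uniform arrangement of $n^{(t)}_a$ copies of each letter $a$. Given $(s_1,\dots,s_N)$, the permutation $\sigma$ has law $U_G$.*

*Proof.* Shuffle $t$ is specified by a uniform arrangement of these letters, which records the pile of each card just after that shuffle. Column $t$ is this arrangement permuted by the later shuffles, which are independent of it. This proves the first claim.

Undoing shuffle $t$ is a stable sort by column $t$. Undoing shuffles $K,\dots,1$ therefore sorts the rows lexicographically and leaves equal rows in order. So $\sigma(i)$ is the index of the $i$th row in this sort.

Given the sorted list, the matrix is uniform over the distinct rearrangements of that list. These correspond bijectively to the permutations that are increasing on every class. ∎

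For a word $x$ of length $|x|\le K$ put $\lambda_x=\prod_{t\le|x|}p^{(t)}_{x_t}$. A single row has law $\lambda$. We ignore words with $\lambda_x=0$. By the definition of $\Delta$,
$$\max_{|x|=t}\lambda_x\approx e^{-t/\widetilde C},\qquad\text{and in particular}\qquad \lambda_*:=\max_{|x|=K}\lambda_x\approx N^{-c/\widetilde C}.\tag{1}$$

**Lemma 4.** *The joint law of any $m$ specified rows is pointwise at most*
$$\Big(1-\frac{m-1}N\Big)^{-kK}\lambda^{\otimes m}.$$

*Proof.* It suffices to treat one column, with cut $(n_a)$. Consider $m$ entries containing $m_a\le n_a$ copies of each letter $a$. The ratio of their probabilities without and with replacement is
$$\frac{\prod_a\prod_{0\le j<m_a}(1-j/n_a)}{\prod_{0\le j<m}(1-j/N)}.$$
List the $m$ numbers $j/n_a$ in the numerator as $u_1\le\dots\le u_m$. At most $\sum_a(un_a+1)=uN+k$ of them are $\le u$, so $u_i\ge(i-k)/N$. The numerator is thus at most $\prod_{0\le j\le m-k}(1-j/N)$. This cancels all but at most $k$ factors of the denominator, and each remaining factor is at least $1-(m-1)/N$. ∎

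The factor in Lemma 4 is

- $1+O(N^{-1}\log N)$ for bounded $m$;
- $N^{o(1)}$ for $m=o(N)$;
- $e^{O(\log^2N)}$ for $m=N$.

For each $t$, tile $[0,1)$ in lexicographic order by half-open intervals $I_x$ of length $\lambda_x$, $|x|=t$. These tilings are nested. The rows beginning with $x$ occupy consecutive positions $\alpha_x+1,\dots,\beta_x$ of the sorted list, where $\alpha_x$ counts the rows with a smaller prefix.

Let $\mathcal E$ be the event that, for every $x$, the numbers $\alpha_x$ and $\beta_x$ are within $b\sqrt N$ of the respective endpoints of $NI_x$. For independent rows, each of these $N^{O(1)}$ conditions fails with probability at most $2e^{-2b^2}$, by Hoeffding's inequality. Lemma 4 with $m=N$ gives
$$\mathbb P(\mathcal E^c)\le e^{-b^2}.\tag{2}$$

## 3. The upper bound

In this section $c=(1+\varepsilon)\overline C$, so
$$N\lambda_*\lesssim Ne^{-K/\overline C}\approx N^{-\varepsilon}.\tag{3}$$

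### 3.1. Reduction to an overlap

**Lemma 5.** *Let $G,G'$ be independent, identically distributed random subsets of $[N-1]$, and let $L\ge2$ be an integer. Then*
$$\|\mathbb E\,U_G-U\|\le\mathbb P(G\text{ has a class of size}>L)+\big(\mathbb E L^{|G\cap G'|}-1\big)^{1/2}.$$

*Proof.* Replace $G$ by $\emptyset$ whenever it has a class of size greater than $L$, and do the same for $G'$. This moves $\mathbb E\,U_G$ by at most the first term and does not increase the second. So we may assume that all classes have size at most $L$.

Let $W_G\le\mathfrak S_N$ be the subgroup preserving each class of $G$. The density of $U_G$ with respect to $U$ is
$$f_G(\sigma)=|W_G|\,\mathbf 1\{\sigma(i)<\sigma(i+1)\text{ for all }i\in G\}.$$
We have $W_G\cap W_{G'}=W_{G\cap G'}$ and $W_GW_{G'}\subset W_{G\cup G'}$. By the product formula for subgroups,
$$\int f_Gf_{G'}\,dU=\frac{|W_G|\,|W_{G'}|}{|W_{G\cup G'}|}=\frac{|W_{G\cap G'}|\,|W_GW_{G'}|}{|W_{G\cup G'}|}\le|W_{G\cap G'}|\le L^{|G\cap G'|}.$$
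The last step uses $v!\le L^{v-1}$ for $1\le v\le L$. Finally, Cauchy–Schwarz gives
$$\|\mathbb E\,U_G-U\|^2\le\int(\mathbb Ef_G-1)^2\,dU=\mathbb E\int f_Gf_{G'}\,dU-1.\qquad∎$$

### 3.2. The overlap for a Poisson process

Fix $1\le m\le N$. Call the intervals $mI_x$ with $|x|=K$ *cells*. They tile $[0,m)$. By (3), their lengths are $\lesssim N^{-\varepsilon}$, and in particular at most $1$. For a union of cells $J$, put
$$S_q(J)=\sum_{\text{cells }I\subset J}|I|^q .$$

**Lemma 6.** *If the interval $J$ is a union of cells, then*
$$S_2(J)^2\lesssim|J|^{4-\theta}S_\theta(J)\qquad\text{and}\qquad S_\theta(J)\lesssim N^{-3\varepsilon}|J|^{(\theta-3)/2}.$$

*Proof.* First let $J=mI_x$ with $|x|=t$. Summing over the last $K-t$ letters gives
$$S_q(J)\approx|J|^qe^{-(K-t)\psi(q)},\qquad q\in\{2,\theta\}.$$
The first inequality follows from $\psi(\theta)=2\psi(2)$. For the second, use $\psi(\theta)=(3+\theta)/(2C)$ to write
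$$S_\theta(J)\approx|J|^{(\theta-3)/2}\Big(|J|\,e^{-(K-t)/C}\Big)^{(3+\theta)/2}.$$
By (1) and (3),
$$|J|\,e^{-(K-t)/C}\lesssim Ne^{-t/\widetilde C-(K-t)/C}\le Ne^{-K/\overline C}\approx N^{-\varepsilon}.$$
Since $(3+\theta)/2\ge3$, the second inequality follows.

For general $J$, take the words $x$ such that $mI_x\subset J$ and no proper prefix of $x$ has this property. Their intervals partition $J$. Deleting the last letter of such a word gives an interval that meets $J$ without lying in it, and hence contains the first or the last cell of $J$. So the partition has at most $2kK\lesssim1$ parts. Sum the two inequalities over the parts, using Cauchy–Schwarz for the first. Both exponents of $|J|$ are nonnegative because $3\le\theta\le4$. ∎

Let $T_0=0$, and let $T_1<T_2<\cdots$ be the points of a rate one Poisson process on $[0,\infty)$. Its tie set is
$$\Gamma=\{1\le i<N:\ T_i\text{ and }T_{i+1}\text{ lie in the same cell}\}.$$
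Write $\pi_j(y)=e^{-y}y^j/j!$. Stirling's formula gives
$$\sup_{y\ge0}\pi_j(y)\le(j+1)^{-1/2},\qquad\pi_m(m)\ge(e\sqrt m)^{-1}.\tag{4}$$

**Lemma 7.** *There is $\gamma\lesssim N^{-2\varepsilon}$, independent of $m$, such that two independent copies $\Gamma,\Gamma'$ satisfy $\mathbb P(|\Gamma\cap\Gamma'|\ge j)\le\gamma^j$ for all $j\ge1$.*

*Proof.* Let $\eta_n(u)$ be the probability that $u+T_n$ and $u+T_{n+1}$ lie in the same cell, and set
$$\gamma=\max_{m\le N}\ \sup_{u\ge0}\ \sum_{n=0}^N\eta_n(u)^2 .$$
If $i$ is the $j$th smallest element of $\Gamma\cap\Gamma'$, then $i+1$ is a stopping time for the random walk $(T_n,T'_n)$. Suppose the walk is at $(u,u')$ at that time. The conditional probability of a further common element is at most $\sum_{n\le N}\eta_n(u)\eta_n(u')\le\gamma$. The same bound holds from time $0$. This proves the tail bound, and it remains to estimate $\gamma$.

The gap $T_{n+1}-T_n$ is a standard exponential variable independent of $T_n$, so
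$$\eta_n(u)\le\sum_{\text{cells }I}|I|\,\mathbb P(u+T_n\in I).$$
In particular $\eta_0(u)\lesssim N^{-\varepsilon}$.

For $n\ge1$, the density of $T_n$ is $\pi_{n-1}\le n^{-1/2}$. Also $\mathbb Ee^{s(T_n-n)}\le e^{ns^2}$ for $|s|\le\frac12$, and taking $s=\pm1/(2\sqrt n)$ gives $\mathbb P(|T_n-n|>b\sqrt n)\le3e^{-b/2}$. Let $J_n$ be the union of the cells that meet $[u+n-b\sqrt n,\,u+n+b\sqrt n]$. Then
$$\eta_n(u)\le n^{-1/2}S_2(J_n)+3e^{-b/2},$$
and the last term is smaller than every power of $N$.

Consider a dyadic range $R\le n<2R$. Each $J_n$ has length $\lesssim R^{1/2}$, and each cell lies in $\lesssim R^{1/2}$ of the $J_n$. Their union $J$ is empty or an interval of length $\lesssim R$. The two inequalities of Lemma 6 give
$$\sum_{R\le n<2R}\frac{S_2(J_n)^2}{n}\lesssim R^{-1+(4-\theta)/2}\sum_{R\le n<2R}S_\theta(J_n)\lesssim R^{(3-\theta)/2}S_\theta(J)\lesssim N^{-3\varepsilon}.$$
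There are $O(\log N)$ dyadic ranges, so $\gamma\lesssim N^{-2\varepsilon}$. ∎

### 3.3. Proof of Theorem 2(a)

Put
$$L=\lceil1+1/\varepsilon\rceil,\qquad r=\lfloor\sqrt{\log\log N}\rfloor,\qquad D=2k^r .$$
Then $r\to\infty$ and $D=o(\log N)$, so $L^D\approx1$.

**Step 1: split the deck into small blocks.** Divide time into consecutive windows of $r$ shuffles. Call a window *good* if the sum of $h(p^{(j)})$ over it is at least $r/(2\widetilde C)$. If $t$ is a multiple of $r$ and no window up to time $t$ is good, then $t/\widetilde C-\Delta\le t/(2\widetilde C)$. So the first good window is preceded by at most $2\widetilde C\Delta=o(\log N)$ shuffles.

Discard those shuffles. This preserves the hypotheses of the theorem. It cannot decrease the distance to $U$, because convolution contracts that distance. We may therefore assume that $\lambda_x\le e^{-r/(2\widetilde C)}$ whenever $|x|=r$.

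Condition on the first $r$ columns. They divide the rows into at most $k^r$ *blocks*, according to their first $r$ letters. By (2), outside an event of probability at most $e^{-b^2}$, every block has size at most
$$Ne^{-r/(2\widetilde C)}+2b\sqrt N=o(N).$$
Fix a value of the first $r$ columns for which this holds, and let $G,G'$ be conditionally independent copies of the tie set.

Each block now occupies a fixed interval of the sorted list, and there are no ties between blocks. A block of size $m$ has $m-1$ possible tie positions. Cover them by two *pieces*: the first $\lfloor m/2\rfloor$ positions and the last $\lfloor m/2\rfloor$ positions. There are at most $D$ pieces in all. For a piece $B$, put $Y_B=|G\cap G'\cap B|$.

**Step 2: compare each piece with a Poisson process.** Shuffles $r+1,\dots,K$ also satisfy the hypotheses of the theorem. Use them to define the cells and the number $\gamma$ of Section 3.2. We claim that, uniformly in $B$ and $j\ge1$,
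$$\mathbb P(Y_B\ge j)\lesssim\gamma^j.\tag{5}$$

Let $B$ be the first piece of a block of size $m$. The remaining columns are independent of the first $r$, and $m=o(N)$. By Lemma 4, at the cost of a factor $N^{o(1)}$, we may take the $m$ suffixes in this block to be independent. Equivalently, we throw $m$ independent uniform points into $[0,m)$ and read off their cells.

The ties in $B$ depend only on the smallest $d=\lfloor m/2\rfloor+1$ points. At $y_1<\dots<y_d<m$, their joint density is
$$\frac{m!}{(m-d)!}\,m^{-d}\,(1-y_d/m)^{m-d}.$$
The density of $(T_1,\dots,T_d)$ is $e^{-y_d}$. By (4), the ratio of the two densities is
$$\frac{\pi_{m-d}(m-y_d)}{\pi_m(m)}\le e\sqrt2 .$$

Apply both comparisons to each of $G$ and $G'$. This gives $\mathbb P(Y_B\ge j)\lesssim\mathbb P(|\Gamma\cap\Gamma'|\ge j)$, and Lemma 7 yields (5). For the last piece of a block, reverse the order of the alphabet, which does not change $\Delta$.

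**Step 3: combine the pieces.** Since $|G\cap G'|\le D\max_BY_B$, (5) gives
$$\mathbb EL^{|G\cap G'|}-1\le\sum_B\mathbb E\big[L^{DY_B}-1\big]\lesssim D\sum_{j\ge1}(L^D\gamma)^j\lesssim N^{-2\varepsilon}.$$
Without any conditioning, Lemma 4 and (3) show that the probability that some $L+1$ rows are equal is at most
$$2N^{L+1}\lambda_*^L\lesssim N^{1-L\varepsilon}\le N^{-\varepsilon}.$$
By Lemma 3, $P=\mathbb E\,U_G$. Apply Lemma 5 conditionally on the first $r$ columns and average over them. We obtain $\|P-U\|\lesssim N^{-\varepsilon}$. ∎

## 4. The lower bound

We first show that ties create extra ascents.

**Lemma 8.** *Let $G,H\subset[N-1]$ be fixed, where $H$ is nonempty and is a union of at most $M$ intervals. Let $\sigma\sim U_G$ and $X=|\{i\in H:\sigma(i)<\sigma(i+1)\}|$. Then*
$$\mathbb EX\ge\frac{|H|}2+\frac{|G\cap H|}6-M,\qquad\mathbb P\big(|X-\mathbb EX|\ge b\sqrt{|H|}\big)\le4e^{-b^2/2}.$$

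*Proof.* Generate $\sigma$ by taking $N$ independent uniform variables, sorting them within each class, and recording their ranks. Every $i\in G$ is an ascent. An index $i\notin G$ separates two classes, of sizes $v$ and $v'$ say, and is an ascent with probability
$$\binom{v+v'}{v}^{-1}\ge\frac12-\frac{(v-1)+(v'-1)}6 .$$
This inequality is checked directly for $v+v'\le4$. Otherwise its right side is nonpositive.

In each maximal interval of $H$, use the trivial bound $0$ for the first and last indices not in $G$, and the displayed bound for the other indices not in $G$. Relative to the baseline $\frac12$ per index, the trivial bounds lose at most $1$ per interval. Each element of $G\cap H$ gains $\frac12$ and is charged $\frac16$ at most twice. This proves the bound on the mean.

List the indices not in $G$ in increasing order. The ascent indicators at the odd-numbered ones involve disjoint classes, so they are independent. The same holds for the even-numbered ones. Apply Hoeffding's inequality to each of the two sums, with deviation $\frac12b\sqrt{|H|}$. ∎

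### Proof of Theorem 2(b)

Let $\ell=\lceil\log^3N\rceil$, and let $A_0$ be the set of permutations that are increasing on some $\ell$ consecutive positions. Then $U(A_0)\le N/\ell!\le\frac12e^{-\log^3N}$. If $G$ has a class of size at least $\ell$, then $\sigma\in A_0$.

Suppose first that $c<\widetilde C$. By (1), $N\lambda_*$ is at least a positive power of $N$. Among $N$ independent rows, a most likely word occurs fewer than $N\lambda_*/2$ times with probability at most $e^{-N\lambda_*/8}$, by Chernoff's bound. Lemma 4 multiplies this by only $e^{O(\log^2N)}$. So $A=A_0$ works.

From now on suppose that $\widetilde C\le c<C$. Then $N\lambda_*\lesssim1$.

**Step 1: find the cold spots.** Let $Q$ be the law on $[k]^K$ proportional to $\lambda_x^\theta$. Under $Q$ the letters are independent, and hence so are the variables $\xi_j=-\log p^{(j)}_{x_j}$. Their second moments are bounded by a constant depending only on $k$, because $\sum_ap_a^\theta\ge k^{-4}$ and $u^3\log^2u$ is bounded on $(0,1]$.

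Since $\xi_j\ge h(p^{(j)})$, the sum of all $K$ means is at least $(1-o(1))\log N$. So there is $t\le K$ with
$$\mathbb E_Q(\xi_1+\dots+\xi_t)=\tfrac12\log N+O(1).$$
Put
$$\mathcal X=\Big\{x\in[k]^t:\ \big|\log\lambda_x+\tfrac12\log N\big|\le(\log N)^{2/3}\Big\},\qquad M=|\mathcal X| .$$
By Chebyshev's inequality, the first $t$ letters lie in $\mathcal X$ with $Q$-probability at least $\frac12$. Each prefix $x\in\mathcal X$ has $\lambda_x\approx N^{-1/2}$ and $Q$-probability $\approx N^{-\theta/2}e^{t\psi(\theta)}$. Together with $\sum_{x\in\mathcal X}\lambda_x\le1$, this gives
$$M\approx N^{\theta/2}e^{-t\psi(\theta)},\qquad1\le M\lesssim\sqrt N .$$

Let $H$ be the set of $i\in[N-1]$ within distance $b\sqrt N$ of $\bigcup_{x\in\mathcal X}NI_x$. It is a union of at most $M$ intervals, and $|H|\lesssim M\sqrt N$.

Let $\mathcal Y$ be the set of words of length $K$ with a prefix in $\mathcal X$, and define
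$$z=\frac{N^2}2\sum_{y\in\mathcal Y}\lambda_y^2\approx MNe^{-(K-t)\psi(2)} .$$
Because $\psi(\theta)=2\psi(2)$, the value of $t$ cancels in the ratio
$$\frac{z^2}{M\sqrt N}\approx N^{(3+\theta)/2}e^{-K\psi(\theta)}\approx N^{2\kappa},\qquad\kappa:=\frac{3+\theta}4\Big(1-\frac cC\Big)>0 .$$
Each of $\sqrt{|H|}$, $M$ and $N^{1/4}$ is $\lesssim(M\sqrt N)^{1/2}$. Therefore
$$z\gtrsim N^\kappa\big(\sqrt{|H|}+M+N^{1/4}\big).\tag{6}$$

**Step 2: count collisions.** Let $Z$ be the number of unordered pairs of rows that are equal and belong to $\mathcal Y$. In a column with cut $(n_a)$ and proportions $p_a=n_a/N$, two given rows both have letter $a$ with probability
$$\frac{n_a(n_a-1)}{N(N-1)}\ge p_a^2-\frac{p_a}N .$$
For a letter of a word $x\in\mathcal X$ we have $p_a\ge\lambda_x\ge N^{-2/3}$, so this is at least $(1-N^{-1/3})p_a^2$. In a column after time $t$ we sum over $a$, and get at least $(1-k/N)\sum_ap_a^2$. Multiplying over the columns,
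$$\mathbb EZ\ge(1-N^{-1/4})\,z .$$

For the second moment, two pairs of rows are disjoint, share one row, or coincide. Lemma 4 with $m\le4$ gives
$$\mathbb EZ^2\le(1+N^{-1/2})\Big(z^2+N^3\sum_{y\in\mathcal Y}\lambda_y^3+z\Big)\le(1+N^{-1/2})\big(z^2+2N\lambda_*z+z\big).$$
Since $N\lambda_*\lesssim1$ and $z\gtrsim N^{1/4}$, we get $\operatorname{Var}Z\lesssim N^{-1/4}z^2$. By Chebyshev's inequality,
$$\mathbb P(Z<z/2)\lesssim N^{-1/4}.\tag{7}$$

**Step 3: test.** Let $X$ count the ascents in $H$, and put
$$A=A_0\cup\big\{X\ge|H|/2+b\sqrt{|H|}\big\}.$$
Under $U$ the mean of $X$ is $|H|/2$. Lemma 8 with $G=\emptyset$ gives $U(A)\le U(A_0)+4e^{-b^2/2}\le e^{-\log^3N}$.

For the shuffled deck, condition on a sorted list for which $\mathcal E$ holds and $Z\ge z/2$. If some class has size at least $\ell$, then $\sigma\in A_0$.

Otherwise all classes have size less than $\ell$. A class of size $v$ has $\binom v2$ pairs and $v-1$ ties. On $\mathcal E$, all ties between words of $\mathcal Y$ lie in $H$. Hence $|G\cap H|\ge2Z/\ell\ge z/\ell$, and (6) gives
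$$\frac{|G\cap H|}6-M\ge2b\sqrt{|H|}.$$
By Lemmas 3 and 8, $\sigma\in A$ with conditional probability at least $1-4e^{-b^2/2}$. Together with (2) and (7), this gives $P(A)\ge1-N^{-1/5}$. ∎

## 5. Two complements

The two variants of Theorem 1 stated in [8] also follow.

**The degenerate case** [8, Remark 1.2]. Suppose $\mu$ is concentrated on the vertices, so that $\int h\,d\mu=0$. Define $\Delta$ using $h$ alone. Then $\lambda_*\approx1$, and the argument with $A_0$ applies for every fixed $c$. The distance from uniform therefore tends to $1$ after $c\log N$ shuffles.

**A fixed tolerance** [8, Theorem 2.1]. Let $K/\log N\to c\ne\overline C$. There is $\delta>0$ such that the limit in Theorem 1 holds uniformly over all deterministic cut sequences with $\Delta\le\delta\log N$.

Suppose not. Then for every $j$ we can find $N_j>N_{j-1}$ and a cut sequence with $\Delta\le j^{-1}\log N_j$ whose distance from uniform differs from the claimed limit by at least $1/\log N_j$. This contradicts the polynomial rates in Theorem 2, whose proof applies along any sequence of deck sizes.

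By uniform continuity of the three functions $f$, the "almost-$\mu$-like" sequences of [8] satisfy $\Delta\le\delta\log N$ once their parameters are chosen small enough.
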